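\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\title[Supports and the half-plane property]{Which Jump Systems Support a Polynomial\\ with the Half-Plane Property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

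\begin{document}
\maketitle

\begin{abstract}
By a theorem of Br\"and\'en, a polynomial with the half-plane property has a jump system as its support. We strengthen this theorem and prove two converses.
\begin{enumerate}
\item We find a further necessary condition, which survives dilation. It shows that no dilate of the base polytope of the matroid $S_8$, or of a finite projective geometry of dimension at least three, is the Newton polytope of such a polynomial.
\item We prove that the lattice points of every smooth bisubmodular polytope in $\RR^n$ with edges of length at least $Cn^2\log^2n$ do form such a support. Smoothness cannot be omitted, and the length cannot be lowered below $cn/\log^4n$. It follows that hyperbolic polymatroids satisfy no homogeneous linear inequalities beyond those valid for all polymatroids.
\item We determine all supports in two variables. This gives a negative answer to a question of Br\"and\'en.
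\end{enumerate}
\end{abstract}

\section{Introduction}

Fix an open half-plane $H\subset\CC$ bounded by a line through $0$. A polynomial $f\in\CC[z_1,\ldots,z_n]$ without zeros in $H^n$ is called \emph{$H$-stable} and is said to have the \emph{half-plane property}. For the upper half-plane one says \emph{stable}, and for the right half-plane \emph{Hurwitz stable}. Monomial factors do not affect these notions, so we allow negative exponents. A subset of $\ZZ^n$ will be called a \emph{half-plane support} if it is the support of a polynomial with the half-plane property.

Choe, Oxley, Sokal and Wagner \cite{COSW} showed that a homogeneous multi-affine half-plane support is the set of bases of a matroid. Br\"and\'en \cite{B07} proved the general support theorem: every half-plane support is a jump system. Valuated and oriented versions appear in \cite{B10,Chin}. For the larger class of Lorentzian polynomials, every constant-sum jump system in $\NN^n$ occurs as a support \cite{BH}. For stable polynomials this is false. The Fano matroid is not a half-plane support \cite{B07}, nor is any non-regular binary matroid or finite projective geometry \cite{BG}; see also \cite{KS,KSe}. On the other hand, many non-representable matroids are half-plane supports \cite{AB,WW}, and Ingleton's inequality may fail \cite{B11}.

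These exclusions concern a matroid itself and leave its multiples open. Passing from $f$ to $f^k$ dilates the Newton polytope, so one may hope that the support theorem has a converse up to dilation. To our knowledge no counterexample was known. Nor was it known whether the Newton polytopes obey some linear inequality in addition to submodularity.

We settle both points. In Section~\ref{further} we prove a third-order relation among the coefficients (Theorem~\ref{third}), which disproves the converse up to dilation. In Section~\ref{converse} we prove the converse for smooth polytopes with long edges (Theorem~\ref{smooth}). Such polytopes approximate every jump system up to an error depending only on $n$, so there is no additional inequality. The proof uses a local criterion for stability, established in Section~\ref{local}. In Section~\ref{plane} we classify the half-plane supports in $\ZZ^2$, which answers Question~7.2 of \cite{B07}. We do not obtain a classification for all $n$, and our two bounds on the edge length do not match.

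\section{Jump Systems and Smooth Polytopes}

Write $|\alpha|=\sum_i|\alpha_i|$ and $\alpha(S)=\sum_{i\in S}\alpha_i$. A \emph{step} from $\alpha$ to $\beta$ is a vector $\sigma=\pm e_i$ with $|\alpha+\sigma-\beta|<|\alpha-\beta|$. A set $J\subseteq\ZZ^n$ is a \emph{jump system} if it obeys the \emph{two-step axiom}: for $\alpha,\beta\in J$ and a step $\sigma$ from $\alpha$ to $\beta$, either $\alpha+\sigma\in J$, or $\alpha+\sigma+\tau\in J$ for some step $\tau$ from $\alpha+\sigma$ to $\beta$.

\begin{theorem}[{\cite[Theorem 3.2]{B07}}]\label{jump}
Every half-plane support is a jump system.
\end{theorem}

A \emph{box} is a product of intervals with integer or infinite endpoints. We use the following facts freely; see \cite{B07,COSW,RS,W}.
\begin{itemize}
\item The $H$-stable polynomials, together with $0$, are closed under differentiation, positive scaling and identification of variables, specialization in the closure of $H$, and limits of bounded degree. Hence they are closed under taking the coefficient of $z_i^j$, and under keeping only the terms on a face of the Newton polytope.
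\item Real translations and $z_i\mapsto-1/z_i$ preserve stability, and $z_i\mapsto1/z_i$ preserves Hurwitz stability.
\item (Truncation.) If $\sum a(\alpha)z^\alpha$ is $H$-stable and $B$ is a box, there are positive numbers $w_i(j)$ such that $\sum_{\alpha\in B}a(\alpha)\prod_iw_i(\alpha_i)z^\alpha$ is $H$-stable or zero \cite[Section 3]{B07}.
\item A homogeneous $H$-stable polynomial is stable for every half-plane, and its nonzero coefficients have a common phase \cite{COSW}. Its support is a constant-sum jump system, so it contains every lattice point of its convex hull \cite{Mu}.
\item (Hermite--Biehler, Obreschkoff.) Let $p\in\CC[t]$ be nonzero. Then $p$ or $\overline p$ is stable if and only if $\Re(\omega p)$, taken coefficientwise, is real-rooted or zero for every $\omega\in\CC$.
\item (Grace--Walsh--Szeg\H{o}.) If $p\in\CC[t]$ is Hurwitz stable of degree at most $m$, then so is its \emph{polarization}, the symmetric multi-affine polynomial $\tilde p$ in $m$ variables with $\tilde p(t,\ldots,t)=p(t)$.
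\end{itemize}

A lattice polytope is \emph{bisubmodular} if each edge is parallel to some $e_i$ or $e_i\pm e_j$. The convex hull of a finite jump system has this property \cite{BC}. If only the directions $e_i-e_j$ occur, the polytope is a \emph{generalized permutohedron}. A lattice polytope is \emph{smooth} if the primitive edge vectors at each vertex are part of a basis of $\ZZ^n$. Edge lengths are measured in multiples of these primitive vectors.

Regard $\pm e_i$ as the edge $\{0,i\}$, and $\pm e_i\pm e_j$ as the edge $\{i,j\}$, of a graph on $\{0,\ldots,n\}$. Such vectors are part of a basis of $\ZZ^n$ exactly when they form a forest: reduce modulo $2$ for one direction and remove leaves for the other. In particular, a generalized permutohedron is smooth if and only if it is simple.

For a facet with primitive outer normal $\sigma$, let $s_\sigma(x)=\max_{y\in P}\langle\sigma,y-x\rangle$ be its \emph{slack} at $x$. A family of sets is \emph{laminar} if any two members are nested or disjoint.

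\begin{lemma}\label{structure}
Let $P$ be a smooth bisubmodular polytope whose edges have length at least the integer $K$. Then $P$ is a face of a full-dimensional polytope with the same properties. If $P$ is full-dimensional, the following hold.
\begin{enumerate}
\item Given facets that meet pairwise, we can change the signs of some coordinates so that their normals become $\pm\sum_{i\in S}e_i$, where the sets $S$ are distinct and form a laminar family.
\item If the facets with normals $\sigma$ and $\tau$ are disjoint, then $s_\sigma+s_\tau\geq K$ on $P$.
\item For every box $B$ and every $i$, the $i$th coordinates of the points of $P\cap B\cap\ZZ^n$ form an interval of integers.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e_i$ is not parallel to the affine hull of $P$, then $i$ is not joined to $0$ in the forest at any vertex. So the prism $P+[0,Ke_i]$ is again smooth, and we may iterate.

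(1) The edges at a vertex form a tree rooted at $0$. After sign changes, every edge vector is $\pm(e_i-e_j)$, where $e_0=0$. A facet through the vertex omits one edge, and its normal is $\pm\sum_{i\in S}e_i$ for the subtree $S$ cut off by that edge. Thus two facets that meet have normals with disjoint supports, or one normal is, up to sign, a proper restriction of the other. Now choose the signs separately on each maximal support.

(2) Every vertex misses one of the facets, say the first. Then $\langle\sigma,\cdot\rangle$ increases along some edge from it, necessarily by at least $K$. So the inequality holds at all vertices.

(3) If an integer $j$ lies between two such coordinates, then $P\cap B\cap\{x_i=j\}$ has a vertex. By (1), the constraints tight there form, up to signs, the incidence matrix of a laminar family, to which we may add singletons. Such a matrix is totally unimodular, so the vertex is integral.
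\end{proof}

\section{A Further Condition on the Support}\label{further}

The next theorem is a third-order analogue of the two-term relation in \cite[Lemma 6.1]{B07}. It places no restriction on the degrees.

\begin{theorem}\label{third}
Let $f=\sum a(\alpha)z^\alpha$ have the half-plane property. Let $v\in\ZZ^n$, let $k_1,k_2,k_3$ be positive integers, and put
$$
v_A=v+\sum_{i\in A}k_i(e_{2i-1}-e_{2i}),\qquad A\subseteq\{1,2,3\}.
$$
Assume that all $v_A$ lie in $\supp(f)$. Assume also that every $\alpha\in\supp(f)$ with $\alpha_j=v_j$ for all $j>6$ satisfies $\alpha_{2i-1}+\alpha_{2i}=v_{2i-1}+v_{2i}$ for $i=1,2,3$. If $\delta\in\ZZ^n$, $\delta_1=\cdots=\delta_6=0$ and $|\delta|\leq2$, then
\begin{equation}\label{alt}
\sum_A(-1)^{|A|}\,\frac{a(v_A+\delta)}{a(v_A)}=0.
\end{equation}
In particular, if $f$ is homogeneous and some $v_A+\delta$ lies in $\supp(f)$, then this happens for sets $A$ of both parities.
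\end{theorem}

\begin{proof}
Rotating the variables, inverting variables $z_j$ with $j>6$, and truncating all multiply the eight quotients by a common nonzero constant. Put $x_i=z_{2i-1}$, $y_i=z_{2i}$ and $w=(z_7,\ldots,z_n)$. We may thus assume that $\delta\geq0$ and that
$$
f=\sum_{\gamma\geq0}f_\gamma(x,y)w^\gamma
$$
is a stable polynomial of degree at most $k_i$ in each of $x_i$ and $y_i$. Here $f_0$ is homogeneous of degree $k_i$ in $(x_i,y_i)$, and $v_A$ corresponds to the monomial $\prod_{i\in A}x_i^{k_i}\prod_{i\notin A}y_i^{k_i}$.

Fix four of the variables of $f_0$ in the upper half-plane, leaving one pair $(x_i,y_i)$. The resulting binary form is stable, so the quotients of its coefficients are real. These quotients are meromorphic in the four variables, hence constant. Therefore $f_0=c\prod_iy_i^{k_i}p_i(x_i/y_i)$, where $p_i$ is real-rooted of degree $k_i$ and $p_i(0)\neq0$.

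Let $\rho_i$ be a zero of $p_i$ of multiplicity $\mu_i$, and let $\mu=\mu_1+\mu_2+\mu_3$. For nonzero real $\lambda_i$, translate $f$ so that the point $x_i=\lambda_i\rho_i$, $y_i=\lambda_i$, $w=0$ becomes the origin. By Theorem~\ref{jump} the new support is a jump system. It has points with $\gamma=0$, and they all have total degree at least $\mu$. From any other point, take a step that lowers $\gamma$ towards one of these. The two-step axiom yields a point of the support with smaller $|\gamma|$ and no larger total degree. By induction, all points of the support have total degree at least $\mu$. Hence $f_\delta$ vanishes to order at least $\mu-2$ at $x_i=\lambda_i\rho_i$, $y_i=\lambda_i$.

Let $u(t_1,t_2,t_3)$ be the coefficient of $\lambda_1^{k_1}\lambda_2^{k_2}\lambda_3^{k_3}$ after substituting $x_i=\lambda_it_i$, $y_i=\lambda_i$ in $f_\delta$. Since the $\lambda_i$ were arbitrary, all derivatives of $u$ of order at most $\mu-3$ vanish at $(\rho_1,\rho_2,\rho_3)$.

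On polynomials $g(t)$ of degree at most $k_i$, define
$$
\ell_i(g)=\frac{g(0)}{p_i(0)}-\frac{[t^{k_i}]g}{[t^{k_i}]p_i}.
$$
As $\ell_i(p_i)=0$, this functional is a linear combination of the functionals $g\mapsto g^{(j)}(\rho_i)$, where $\rho_i$ runs through the zeros of $p_i$ and $j\leq\mu_i-1$. It follows that $(\ell_1\otimes\ell_2\otimes\ell_3)(u)=0$, which is \eqref{alt}. The last statement holds because the coefficients have a common phase.
\end{proof}

For a prime power $q$, let $M_q$ be the matroid of the following vectors in $\FF_q^4$:
$$
s=(0,0,0,1),\qquad t=(1,1,1,0),\qquad b_i(x)=e_i+xs\quad(1\leq i\leq3,\ x\in\FF_q).
$$
Then $M_2$ is the binary matroid $S_8$, and $M_q$ is a restriction of $\mathrm{PG}(3,q)$. Write $P(M)$ for the base polytope of a matroid $M$.

\begin{corollary}\label{s8}
If $M$ has some $M_q$ as a minor, then no dilate $kP(M)$, $k>0$, is the Newton polytope of a polynomial with the half-plane property. This applies to $S_8$ and to $\mathrm{PG}(r,q)$ for all $r\geq3$.
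\end{corollary}

\begin{proof}
The polytope of a minor is a translate of a face, so let $M=M_q$. Suppose that $f$ exists. Then $k$ is an integer, and we may take the coefficients to be positive on all lattice points of $kP(M)$. For $x\in\FF_q^3$, let $v_x$ be $k$ times the indicator vector of the basis $\{s,b_1(x_1),b_2(x_2),b_3(x_3)\}$, and put
$$
w(x)=a(v_x-e_s+e_t)/a(v_x).
$$
If $x_1+x_2+x_3\neq0$, then exchanging $s$ for $t$ gives a basis, so $w(x)>0$. Otherwise the exchange gives a set of rank $3$, on which $v_x-e_s+e_t$ has sum $3k+1$, so $w(x)=0$.

For $x,y\in\FF_q^3$, the alternating sum of $w$ over the eight points of $\prod_i\{x_i,y_i\}$ vanishes. This is trivial if some $x_i=y_i$. Otherwise it follows from Theorem~\ref{third}, applied to the pairs $b_i(x_i),b_i(y_i)$. Indeed, each pair spans a line through $s$. So when $\alpha_s=k$ the three pair sums are at most $k$, and if their total is $3k$ they all equal $k$.

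Now choose $x$ uniformly from the plane $x_1+x_2+x_3=0$, and $y$ independently and uniformly from $\FF_q^3$. Then $w(x)=0$, and each of the other seven points is uniform on $\FF_q^3$. Taking expectations shows that $w$ has mean zero, a contradiction.
\end{proof}

\section{A Local Criterion for Stability}\label{local}

Hutchinson \cite{Hu} proved that a polynomial with positive, sufficiently log-concave coefficients is real-rooted. We need a version for complex coefficients.

\begin{lemma}\label{hutch}
Let $a_0,\ldots,a_m$ be nonzero complex numbers, and let $a_j=0$ for $j>m$. If $\sum_{i=0}^4\binom4ia_{j+i}t^i$ is stable for $0\leq j\leq m$, then so is $p(t)=\sum_j60^{-j^2}a_jt^j$.
\end{lemma}

\begin{proof}
First let the $a_j$ be real. Write the $j$th polynomial as $a_j\prod_{l=1}^4(1+\lambda_lt)$ with $\lambda_l$ real. The mean of the $\lambda_l^2$ is $4(a_{j+1}/a_j)^2-3a_{j+2}/a_j$. Put
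$$
\mu_j=\max\big(|a_{j+1}/a_j|,\,|a_{j+2}/a_j|^{1/2}\big).
$$
The inequalities of Newton and Maclaurin give
$$
a_{j+1}^2\geq a_ja_{j+2},\qquad |a_{j+i}/a_j|\leq(\sqrt7\mu_j)^i\quad(i\leq4).
$$
For $j<m$, let $j'=j+1$ if $\mu_j=|a_{j+1}/a_j|$, and $j'=j+2$ otherwise. In the second case $a_ja_{j+2}<0$. In both cases $|a_{j'}|=|a_j|\mu_j^{j'-j}$, and hence $\mu_{j'}\leq7^{3/2}\mu_j\leq19\mu_j$.

Iterating $j\mapsto j'$ gives a path from $0$ to $m$. The linear interpolation of $\log|a_j|$ along this path dominates $\log|a_i|$ for every $i$, and its second differences are at most $\log19$. So for $j<m$ on the path and all $i$,
$$
|a_i/a_j|\leq\mu_j^{\,i-j}\,19^{(i-j)^2}.
$$
Let $t_j=60^{2j}/\mu_j$. These numbers increase along the path. At $t=\pm t_j$, the $i$th term of $p$ is at most $(19/60)^{(i-j)^2}$ times the $j$th in modulus. These factors sum to less than $1$ over $i\neq j$, so $p(\pm t_j)$ has the sign of $a_j(\pm1)^j$. The same holds for $j=m$ if $t_m$ is large. Hence $p$ has at least $j'-j$ real zeros with $t_j<|t|<t_{j'}$, and $m$ real zeros in all.

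In the complex case, apply this to the numbers $\Re(\omega a_j)$, which are all nonzero for generic $\omega$. By continuity and Hermite--Biehler--Obreschkoff, $p$ or $\overline p$ is stable. The hypothesis for $j=0$ gives $\Im(a_1/a_0)\leq0$. If $\overline p$ is stable, then in the sum $a_1/(60a_0)=-\sum1/\zeta$ over the zeros of $p$, every term has nonnegative imaginary part. So all zeros are real, and $p$ is stable too.
\end{proof}

\begin{theorem}\label{glue}
Let $c:\ZZ^n\to\CC$ have finite nonempty support $J$. Assume that for each box $B$, every coordinate projection of $J\cap B$ is an interval of integers. Assume also that for each $\alpha\in\ZZ^n$ the polynomial
$$
c_\alpha(z)=\sum_{\gamma\in\{0,\ldots,4\}^n}c(\alpha+\gamma)\prod_{i=1}^n\binom4{\gamma_i}z_i^{\gamma_i}
$$
is $H$-stable or zero. Then $\sum_\alpha60^{-(\alpha_1^2+\cdots+\alpha_n^2)}c(\alpha)z^\alpha$ is $H$-stable.
\end{theorem}

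\begin{proof}
After a rotation, $H$ is the upper half-plane. Consider the polynomials in which the first $m$ coordinates are summed over $\ZZ$ with weights $60^{-\alpha_i^2}$, while the others are summed over windows of five integers with binomial weights. We show by induction on $m$ that all of them are stable or zero.

Write one of them as $\sum_j60^{-j^2}A_jz_m^j$. By induction, $\sum_i\binom4iA_{j+i}z_m^i$ is stable or zero for every $j$, and hence so is every $A_j$. The indices with $A_j\neq0$ form an interval by hypothesis. Fix the other variables in $H$ and apply Lemma~\ref{hutch}. A shift of the index $j$ only rescales $z_m$.
\end{proof}

\section{A Converse of the Support Theorem}\label{converse}

\begin{theorem}\label{smooth}
There is an absolute constant $C$ with the following property. Let $P\subset\RR^n$, $n\geq2$, be a smooth bisubmodular polytope all of whose edges have length at least $Cn^2\log^2n$. Then $P\cap\ZZ^n$ is the support of a Hurwitz stable polynomial with nonnegative coefficients.
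\end{theorem}

We will apply Theorem~\ref{glue} to a product of weights, one for each facet. Each weight is exactly $1$ away from its facet, so only a laminar family of facets is visible in any one window. Throughout, $N=4n$ and $D=2Nn$.

\subsection{The weight of a facet}

\begin{lemma}\label{weight}
There are an integer $s_1=O(n^2\log^2n)$ and a function $\varphi:\ZZ\to[0,1]$ with the following properties. We have $\varphi(s)>0$ if and only if $s\geq0$, and $\varphi(s)=1$ for $s\geq s_1$. For all integers $s$ and $2N\leq d\leq D$, and either sign, the polynomial
$$
\sum_{j=0}^N\binom Nj\frac{(d+2N-j)!}{(d-j)!}\,\varphi(s\pm j)\,x^j
$$
is real-rooted or zero.
\end{lemma}

\begin{proof}
Call a polynomial of degree $N$ \emph{spaced} if its zeros are positive and simple, and their logarithms are more than $1/D$ apart.

\emph{Step 1: the polynomial $p(x)=\sum_j\binom Nj\frac{(d+2N-j)!}{(d-j)!}(-x)^j$ is spaced.} With $\theta=x\,\frac{\mathrm d}{\mathrm dx}$ we have $p=\prod_{b=d+1}^{d+2N}(b-\theta)\,(1-x)^N$. Since $(b-\theta)y=-x^{b+1}(x^{-b}y)'$ and $b>N$, Rolle's theorem shows that $p$ has $N$ simple zeros in $(1,\infty)$. Comparing coefficients gives
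$$
\theta(\theta-d-2N-1)p=x(\theta-N)(\theta-d)p.
$$
With $w=1/(x-1)$, this reads $\theta^2p+A\theta p+Bp=0$, where $A=(N+1)w-N-d$ and $B=Nd(1+w)$. In the variable $\log x$, the normal form is $y''+Qy=0$, with
$$
Q=B-\frac{\theta A}2-\frac{A^2}4=-\frac{(d-N)^2}4+\beta w-\frac{N^2-1}4w^2.
$$
Here $\beta=Nd+(N+1)(N+d+1)/2\leq(2N+1)d$. Thus $Q\leq\beta^2/(N^2-1)\leq9d^2$. By Sturm's comparison theorem, the logarithms of the zeros are at least $\pi/(3d)>1/D$ apart.

The reversal of a spaced polynomial is spaced. So it suffices to find $\varphi$ such that $\sum_j\varphi(s-j)p_jx^j$ is real-rooted or zero for every spaced $p=\sum p_jx^j$ and every $s$. Put
$$
h=\sum_{m=1}^N\frac1m,\qquad \Lambda=N+4Dh,\qquad L=\lceil2\Lambda\rceil,\qquad q=\exp(-1/L).
$$

\emph{Step 2: the function $\varphi_0(s)=\prod_{m\geq1}(1-q^{s+m})$ has this property.} This is a standard argument about logarithmic mesh; compare \cite{La}. Note that $\varphi_0(s)=0$ for $s<0$, and $0<\varphi_0(s)<1$ for $s\geq0$. The operator $T_by(x)=y(x)-q^by(x/q)$ multiplies the coefficient of $x^j$ by $1-q^{b-j}$.

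Let $y$ have degree $m\leq b$ and positive zeros $r_1,\ldots,r_m$ with $r_i<qr_{i+1}$. Then $T_by$ changes sign on each interval $(r_i,qr_{i+1})$. It has one more zero beyond $r_m$ if $b>m$, and it has degree $m-1$ if $b=m$. So its zeros satisfy the same inequalities. For $s\geq0$, apply $T_M,T_{M-1},\ldots,T_{s+1}$ to $p$ in this order, and let $M\to\infty$.

\emph{Step 3: cutting off the tail.} Let $\Delta$ be the forward difference operator, and let $\psi=1-\varphi_0$. For $s\geq0$ we have $\psi(s)=\sum_{k\geq1}\pm c_kq^{ks}$ with $0\leq c_k\leq L^k/k!$, because $\sum_{m\geq1}q^m\leq L$. Also $(1-q^k)^m\leq(k/L)^m\leq m!\,3^kL^{-m}$. Hence, for $m\geq0$ and $s\geq s_0:=\lceil L\log(18L)\rceil$,
$$
|\Delta^m\psi(s)|\leq m!\,L^{-m}\big(\exp(3Lq^s)-1\big)\leq m!\,L^{-m}/5.
$$
We use the cutoff construction of \cite[Section 1.3]{Ho}. Let $U_1,\ldots,U_N$ be independent, with $U_l$ uniform on $\{0,\ldots,\lceil2L/l\rceil-1\}$, and put
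$$
\chi(s)=\Pr(s\leq s_0+N+U_1+\cdots+U_N).
$$
The difference of the distribution of $U_l$ has $\ell^1$-norm at most $l/L$. Thus $|\Delta^m\chi|\leq m!\,L^{-m}$ for $m\leq N$. Define $\varphi=1-\chi\psi$. Then $\varphi=\varphi_0$ for $s\leq s_0+N$, and $\varphi\geq\varphi_0$ everywhere. Moreover $\varphi=1$ for $s\geq s_1:=s_0+N+\lceil2Lh\rceil+1$, and $s_1=O(n^2\log^2n)$.

For $s\leq s_0+N$, Step 2 applies. Let $s>s_0+N$, and put $\eta(j)=(\chi\psi)(s-j)$. Leibniz's rule gives $|\Delta^m\eta(0)|\leq(m+1)\,m!\,L^{-m}/5$ for $m\leq N$. Let $r_1<\cdots<r_N$ be the zeros of $p$, and let $x$ be one of the $N+1$ points
$$
r_1\exp(-1/(2D)),\qquad r_i\exp(1/(2D))\quad(1\leq i\leq N).
$$
The signs of $p$ alternate at these points. The $k$th zero on either side of $x$ is at logarithmic distance at least $k/(2D)$, and $|x/(x-r)|\leq1+1/|\log(x/r)|$. Hence $\sum_i|x/(x-r_i)|\leq\Lambda$, and so $|x^mp^{(m)}(x)|\leq\Lambda^m|p(x)|$. By Newton's interpolation formula,
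$$
\Big|\sum_j\eta(j)p_jx^j\Big|=\Big|\sum_{m=0}^N\frac{\Delta^m\eta(0)}{m!}x^mp^{(m)}(x)\Big|\leq\frac{|p(x)|}5\sum_{m\geq0}\frac{m+1}{2^m}<|p(x)|.
$$
So $\sum_j\varphi(s-j)p_jx^j$ also alternates in sign at these $N+1$ points, and is real-rooted.
\end{proof}

\subsection{Laminar families of facets}

The weights $\varphi$ do not preserve stability by themselves. The following scale of classes absorbs the loss. For $d\geq N$, let $\CL_d$ consist of the polynomials $g(u)=\sum_{j=0}^Ng_ju^j\in\CC[u]$ for which
$$
g(\partial_t)\frac{t^d}{d!}=\sum_jg_j\frac{t^{d-j}}{(d-j)!}
$$
is Hurwitz stable.

\begin{lemma}\label{classes}
\leavevmode
\begin{itemize}
\item[(a)] $\CL_{d+1}\subseteq\CL_d$, and $1+zu\in\CL_d$ if $\Re z>0$.
\item[(b)] If $g,h\in\CL_d$ and $\deg(gh)\leq N$, then $gh\in\CL_d$.
\item[(c)] If $g\in\CL_{d+2N}$ and $2N\leq d\leq D$, then $\sum_j\varphi(s\pm j)g_ju^j$ is in $\CL_d$ or is zero.
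\item[(d)] If $g\in\CL_{2N}$, then $g(1)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiate in $t$ for the first claim. The second is immediate.

(b) This is Walsh's theorem on additive convolution. Let $G=g(\partial_t)t^d$, and suppose first that $h_0\neq0$. Then $h(\partial_t)t^d=h_0\prod_{i=1}^d(t+\zeta_i)$ with $\Re\zeta_i\geq0$. Hence
$$
h(\partial_t)G=h_0\,\tilde G(t+\zeta_1,\ldots,t+\zeta_d),
$$
as one checks on the polynomials $(t-x)^d$, which span. This is nonzero for $\Re t>0$. If $h$ vanishes to order $m$ at $0$, use the same argument for $h/u^m$ and $G^{(m)}\neq0$ in degree $d-m$.

(c) The polynomial $p(t)=\sum_jg_jt^{N-j}/(d+2N-j)!=\sum_jp_jt^{N-j}$ is Hurwitz stable. Put $\lambda_j=\varphi(s\pm j)(d+2N-j)!/(d-j)!$. We must show that $\sum_j\lambda_jp_jt^{N-j}$ is Hurwitz stable or zero. By Lemma~\ref{weight}, $\sum_j\binom Nj\lambda_ju^{N-j}$ is a limit of polynomials $c\prod_{i=1}^N(1+\zeta_iu)$ with $\zeta_i>0$. For such a product the polynomial in question is $c\,\tilde p(\zeta_1t,\ldots,\zeta_Nt)$. Now pass to the limit.

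(d) The polynomial $p(t)=\sum_ig_{N-i}t^i/(N+i)!$ is Hurwitz stable. The zeros of the Bessel polynomial $\sum_i\binom Ni(N+i)!\,u^i$ have negative real parts \cite{Gr}, so it equals $N!\prod_i(1+\zeta_iu)$ with $\Re\zeta_i>0$. Therefore $g(1)=N!\,\tilde p(\zeta_1,\ldots,\zeta_N)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let all edges have length at least $K=2(s_1+N)$. By Lemma~\ref{structure} we may assume that $P$ is full-dimensional. Define
$$
c(\alpha)=\prod_\sigma\varphi(s_\sigma(\alpha)),
$$
the product being over all facets. The support of $c$ is $P\cap\ZZ^n$. By Lemma~\ref{structure}(3) and Theorem~\ref{glue}, it remains to show that $c_\alpha$ is Hurwitz stable whenever the window $\alpha+\{0,\ldots,4\}^n$ contains a point $\beta$ of $P$.

Call a facet \emph{active} if its slack is less than $s_1$ somewhere in the window. The other facets contribute the factor $1$. An active facet has slack less than $s_1+N$ at $\beta$, so any two active facets meet, by Lemma~\ref{structure}(2). Apply Lemma~\ref{structure}(1). Changing the sign of a coordinate amounts to $z_i\mapsto1/z_i$ and multiplication by $z_i^4$. So we may assume that
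$$
c_\alpha(z)=\sum_\gamma\ \prod_{S\in\LL}\varphi\big(b_S\pm\gamma(S)\big)\prod_{i=1}^n\binom4{\gamma_i}z_i^{\gamma_i},
$$
where $\LL$ is laminar, the $b_S$ are integers, and the sign depends on $S$.

For $S\in\LL\cup\{[n]\}$, let $g_S(u)$ be the analogous sum over $\gamma\in\{0,\ldots,4\}^S$, using only the members of $\LL$ contained in $S$, and with $z_i$ replaced by $z_iu$. Put $d(m)=2N(n+1-m)$. We claim that $g_S\in\CL_{d(|S|)}$ whenever all $\Re z_i>0$, and argue by induction on $|S|$.

Let $g$ be the product of the $g_T$, over the maximal $T\in\LL$ properly contained in $S$, and of $(1+z_iu)^4$, over the remaining $i\in S$. By induction and Lemma~\ref{classes}(a),(b), we have $g\in\CL_{d'}$, where $d'=d(|S|)+2N$. If $S\notin\LL$, then $g_S=g$, and the claim follows from (a). Otherwise $g_S=\sum_j\varphi(b_S\pm j)g_ju^j$, and the claim follows from (c) once we know that $g_S\neq0$ at the given $z$.

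Now $g(\partial_t)t^{d'}$ is Hurwitz stable as a polynomial in $z$ and $t$. So each $g_j(z)$ is Hurwitz stable or identically zero. For the index $j$ determined by $\beta$, the polynomial $g_j$ contains a nonzero term and $\varphi(b_S\pm j)>0$. This proves the claim.

Finally, $g_{[n]}\in\CL_{2N}$, and Lemma~\ref{classes}(d) gives $c_\alpha(z)=g_{[n]}(1)\neq0$.
\end{proof}

\subsection{Hyperbolic polymatroids}

An integral polymatroid $r$ on $[n]$ is \emph{hyperbolic} if $r(S)=\max\{\alpha(S):\alpha\in\supp(f)\}$ for some homogeneous stable $f\in\RR[z_1,\ldots,z_n]$. These are the polymatroids that Gurvits associated with hyperbolic polynomials; see \cite{AB,B11}. Let $\Pi$ be the convex hull of the signed permutations of $(1,\ldots,n)$, and let $r_0(S)=n|S|-\binom{|S|}2$.

\begin{corollary}\label{dense}
Let $K\geq Cn^2\log^2n$ be an integer.
\begin{enumerate}
\item For every finite jump system $J\subset\ZZ^n$, the lattice points of $\conv(J)+K\Pi$ form a half-plane support.
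\item For every integral polymatroid $r$ on $[n]$, the polymatroid $r+Kr_0$ is hyperbolic.
\item A homogeneous linear inequality that holds for all hyperbolic polymatroids on $[n]$ holds for all polymatroids on $[n]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The normal fan of $\Pi$ is cut out by the hyperplanes orthogonal to the vectors $e_i$ and $e_i\pm e_j$, so it refines the normal fan of $\conv(J)$. Hence $\conv(J)+K\Pi$ has the same normal fan as the smooth polytope $\Pi$, and its edges have length at least $K$. This gives (1). The same argument with the ordinary permutohedron, which is the base polytope of $r_0$, gives (2). For (3), apply the inequality to $kr+Kr_0$, divide by $k$, and let $k\to\infty$. The integral polymatroids generate the polymatroid cone.
\end{proof}

Thus the rays through hyperbolic polymatroids are dense in the polymatroid cone. By Corollary~\ref{s8}, they nevertheless omit the ray through $S_8$.

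\subsection{The hypotheses are needed}

Corollary~\ref{s8} shows that Theorem~\ref{smooth} fails without smoothness, however long the edges are. For smooth polytopes, the edge length has to grow almost linearly with $n$.

\begin{proposition}\label{lower}
Let $r\geq2$, $n=2^r-1$ and $T=\binom{r+1}2$. There is a smooth generalized permutohedron $Q\subset\RR^n$ such that $kQ$ is not the Newton polytope of a polynomial with the half-plane property for any integer $1\leq k<n/(2T^2)$.
\end{proposition}

\begin{proof}
Let $Q$ be the base polytope of the polymatroid $S\mapsto\sum_{i=1}^r\min(i,\operatorname{rank}S)$ on the $n$ points of $\mathrm{PG}(r-1,2)$. Its vertices are $\sum_i(r+1-i)e_{b_i}$, for ordered bases $(b_1,\ldots,b_r)$. Inside the hyperplane $x([n])=T$, it is defined by $x\geq0$ and one inequality for each proper nonempty flat. At a vertex, exactly $n-r$ inequalities of the first kind and $r-1$ of the second are tight. So $Q$ is simple, hence smooth.

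Suppose that $f$ has the half-plane property and Newton polytope $kQ$. We may take its coefficients to be nonnegative. By symmetry, the point with all coordinates $p=kT/n$ is in the relative interior of $kQ$. So after a positive scaling of the variables and a normalization, $f$ is the generating polynomial of a random vector $X$ with $\mathbb EX_i=p$ for all $i$. We claim that $p\geq1/(2T)$, which proves the proposition. We may assume that $p<1$.

A hyperplane $F$ of the geometry has $\ell=(n-1)/2$ points. The generating polynomial of $X(F)$ is real-rooted of degree at most $k(T-1)$. So $X(F)$ is distributed as a sum of that many independent Bernoulli variables, and
$$
\Var X(F)\leq\ell p\Big(1-\frac{\ell p}{k(T-1)}\Big).
$$
On the other hand, $X([n])$ is constant, and $\Var X_i\geq p(1-p)$ because $X_i$ is an integer. Every point lies in equally many hyperplanes, and so does every pair of points. Hence the average of $\Var X(F)$ over all $F$ is
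$$
\Big(\frac\ell n-\frac{\ell(\ell-1)}{n(n-1)}\Big)\sum_i\Var X_i\geq\ell p(1-p)\frac{n+1}{2(n-1)}.
$$
Comparing the two bounds gives
$$
(1-p)\Big(1+\frac1n\Big)\leq2-\Big(1-\frac1n\Big)\frac T{T-1}\leq1+\frac1n-\frac{1-1/n}T.
$$
Thus $p\geq(n-1)/((n+1)T)\geq1/(2T)$.
\end{proof}

\section{Two Variables}\label{plane}

Every finite jump system in $\ZZ$ is a half-plane support \cite[Example 3.6]{B07}. Question~7.2 of \cite{B07} asks whether this remains true in the plane.

\begin{theorem}\label{two}
A finite nonempty set $J\subset\ZZ^2$ is a half-plane support if and only if it is a jump system and at least one of the following holds:
\begin{itemize}
\item[(i)] $J=J_1\times J_2$ for some $J_1,J_2\subset\ZZ$;
\item[(ii)] both coordinate projections of $J$ are intervals of integers.
\end{itemize}
\end{theorem}

\begin{example}
The set $\{(0,0)\}\cup(\{1,3\}\times\{0,1\})$ is a jump system that satisfies neither condition. So the answer to the question is no.
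\end{example}

\begin{lemma}\label{diag}
If $f\in\CC[x,y]$ is nonzero and not stable, then it has a zero with $\Im x/|x|=\Im y/|y|>0$.
\end{lemma}

\begin{proof}
Take an irreducible component of the curve $f=0$ that contains a point with $\Im x,\Im y>0$. In its compact normalization, let $\Omega$ be a connected component of the set where $\Im x,\Im y>0$. If the lemma fails, then $(\arg x,\arg y)$ avoids both diagonals of the square $(0,\pi)^2$ on $\Omega$. Its distance to the boundary of the square is then one of $\arg x$, $\arg y$, $\pi-\arg x$, $\pi-\arg y$ throughout $\Omega$. This is a positive bounded harmonic function. It tends to $0$ at every boundary point of $\Omega$, except possibly at the finitely many zeros and poles of $x$ and $y$. Since $\Omega$ is not dense, this contradicts the extended maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $f=\sum_lf_l(y)x^l$ be a stable polynomial, and suppose that the first projection of its support has a gap at $j$. Fix $y$ in the upper half-plane. Then $f(\cdot,y)$ is stable and its support is this projection, so $f_{j-1}(y)f_{j+1}(y)\neq0$ by Theorem~\ref{jump}. The $(j-1)$st derivative in $x$ has a nonzero constant term and no linear term. The reciprocals of its zeros therefore sum to $0$. They lie in the closed upper half-plane, so they are real. Hence $f_l(y)/f_{j-1}(y)$ is real for $l\geq j-1$. After $x\mapsto-1/x$, the same argument shows that $f_l(y)/f_{j+1}(y)$ is real for $l\leq j+1$. So all quotients $f_l/f_{j-1}$ are real on an open set, hence constant, and (i) holds.

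Conversely, case (i) follows from the univariate result. In case (ii) we use a patchworking argument, in the spirit of \cite{Sp}. We show that
$$
f_q=\sum_{\alpha\in J}(-1)^{\lfloor(\alpha_1+\alpha_2)/2\rfloor}q^{\alpha_1^2+\alpha_2^2}x^{\alpha_1}y^{\alpha_2}
$$
is stable for small $q>0$. If not, take zeros $(x_q,y_q)$ as in Lemma~\ref{diag} along a sequence $q\to0$. We pass to subsequences freely. Let $F_q$ be $f_q(|x_q|x,|y_q|y)$ divided by the largest modulus of its coefficients. The coefficients of $F_q$ have moduli $q^{\psi(\alpha)}$, where $\psi(\alpha)$ is $\alpha_1^2+\alpha_2^2$ plus an affine function depending on $q$, and $\min_J\psi=0$. Let $F_q\to F\neq0$. Then $\psi\to0$ on $\supp(F)$.

We claim that $|\alpha-\beta|\leq2$ for $\alpha,\beta\in\supp(F)$. Otherwise, after reflecting and permuting coordinates, $\delta=\beta-\alpha$ satisfies $\delta_1\geq\delta_2\geq0$ and $|\delta|\geq3$. Let $m$ be the gradient of $\psi$ at $(\alpha+\beta)/2$. Then $\langle\delta,m\rangle\to0$, and
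$$
\psi(\alpha+\gamma)=\sum_i\gamma_i(m_i-\delta_i+\gamma_i)+o(1),\qquad
\psi(\beta-\gamma)=\sum_i\gamma_i(-m_i-\delta_i+\gamma_i)+o(1).
$$
If $\delta_2=0$, then $m_1\to0$. So $\psi$ is eventually negative at $\alpha+e_1$ and $\alpha+2e_1$, against the two-step axiom.

If $\delta_2\geq1$, we may assume by the symmetry between $\alpha$ and $\beta$ that $m_1+m_2\leq0$. Then $\alpha+e_1+e_2\notin J$. So for each $i$, either $\alpha+e_i\in J$, or $\delta_i\geq2$ and $\alpha+2e_i\in J$. Hence $m_i\geq\max(\delta_i-2,0)-o(1)$, which forces $m\to0$ and $\delta_1=2$. It follows that none of
$$
\alpha+e_1,\quad\alpha+e_1+e_2,\quad\beta-e_1,\quad\beta-e_1-e_2
$$
lies in $J$. By (ii), some $\gamma\in J$ has $\gamma_1=\alpha_1+1$. If $\gamma_2>\alpha_2$, the two-step axiom fails for $\alpha$ and $\gamma$. Otherwise $\gamma_2<\beta_2$, and it fails for $\beta$ and $\gamma$. This proves the claim.

Thus $\supp(F)$ either lies in a unit square or contains two points $h\pm e_i$. In the second case $\psi(h)\to-1$, so $h\notin J$ and $\supp(F)\subseteq\{h\pm e_1,h\pm e_2\}$. Up to a sign and a monomial factor, $F$ is therefore
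$$
ax+by\pm(c-dxy)\qquad\text{or}\qquad ax+by-c/x-d/y,
$$
with $a,b,c,d\geq0$. Both are stable, the first by \cite[Example 5.7]{B07}. Moreover, $\partial_xF+\partial_yF\neq0$ at every zero in $\{\pm1\}^2$. This is clear for the second form. For the first, $\partial_xF\cdot\partial_yF=ab+cd$ at a zero; and if $ab+cd=0$, then $F$ is a monomial times a polynomial of degree at most one in a single variable.

Let $(x_q/|x_q|,\,y_q/|y_q|)\to(\xi,\eta)$, and let $\kappa_q>0$ be the common imaginary part of the two coordinates. Since $F(\xi,\eta)=0$ and $F$ is stable, $\kappa_q\to0$ and $(\xi,\eta)\in\{\pm1\}^2$. As $F_q$ has real coefficients,
$$
0=\kappa_q^{-1}\Im F_q\big(x_q/|x_q|,\,y_q/|y_q|\big)\longrightarrow(\partial_xF+\partial_yF)(\xi,\eta)\neq0,
$$
a contradiction.
\end{proof}

\section{Open Problems}

Let $K(n)$ be the least edge length for which the conclusion of Theorem~\ref{smooth} holds in $\RR^n$. This function is nondecreasing, so Theorem~\ref{smooth} and Proposition~\ref{lower} give
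$$
cn/\log^4n\leq K(n)\leq\lceil Cn^2\log^2n\rceil
$$
for some absolute constant $c>0$.

\begin{question}
Is $K(n)=n^{1+o(1)}$? Does a bounded edge length suffice for polytopes with the normal fan of the permutohedron?
\end{question}

The hypothesis of Theorem~\ref{third} involves at least eight coordinates in the homogeneous case, so it does not exclude multiples of the Fano matroid. A binary matroid is Rayleigh exactly when it has no $S_8$ minor \cite{CW}, and this suggests the following.

\begin{question}
Does every binary matroid without an $S_8$ minor have a hyperbolic multiple? In particular, is twice the Fano matroid hyperbolic?
\end{question}

\end{document}
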